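\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\bo}[1]{{\mathbf{#1}}}
\newcommand{\op}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\nnc}{n_{\rm nc}}

\begin{document}

\title{Radius and radial profile of the halo in fast condensate collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the complete Bogoliubov equation for the halo of atoms scattered by two colliding Bose-Einstein condensates, in the limit of high velocity and at arbitrary Bose enhancement. The halo density is proved to converge to an explicit series that contains the mean field of both moving clouds. For Thomas-Fermi clouds and weak enhancement, the mean radius follows in closed form at all angles. Its shift can differ from the plane-wave estimate even in sign: it is outward at the equator and inward within about $62^\circ$ of the collision axis. At any enhancement, the radial width grows as the inverse angle to the axis and the peak density falls to zero there. We also find the exact condition under which the reduced Bogoliubov model is asymptotically correct.
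\end{abstract}

\maketitle

\section{Introduction}

A supersonic collision of two Bose-Einstein condensates (BECs) scatters pairs of atoms into a thin shell in momentum space \cite{Chikkatur00,Perrin07}. This halo is a source of correlated massive particles \cite{Jaskula10}. Experiments resolve it well enough to show that its radius differs from the collision momentum \cite{Krachmalnicoff10}.

Most analytical work relies on the reduced Bogoliubov model (RBM), in which rigid clouds create pairs and all mean fields are dropped \cite{Bach02,Zin06}. Deuar, Zi\'n, Chwede\'nczuk and Trippenbach \cite{Deuar11} tested it against simulations of the complete equation. They used an interaction parameter $\alpha$ and a velocity parameter $\beta$, defined below. At the single value $\beta=31.6$ they found that the mean field weakens the halo near the condensates and moves its maximum. A plane-wave energy balance suggested a shift proportional to $\alpha/\beta^2$. The RBM was adequate for $\alpha\lesssim\beta$, and they left open whether this is tied to the onset of Bose enhancement.

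The energy that an atom regains on leaving the clouds was identified in Ref.~\cite{Krachmalnicoff10} and simulated with classical test particles in Ref.~\cite{Deuar14}. The closest analytical work is that of Zi\'n and Wasak \cite{Zin18}; see also \cite{Zin20}. They include the mean field through an eikonal phase, to first order in the pair creation term and with the potential frozen at the moment of creation. To our knowledge these works give neither a controlled solution with both the mean field and Bose enhancement, nor a closed angular law for the radius.

In this paper we obtain both. Section~\ref{METH} introduces the four models of Ref.~\cite{Deuar11} and solves them for $\beta\to\infty$ with $\alpha/\beta$ bounded. The shape of the halo near the condensates is derived in Sec.~\ref{SHAPE} and its position in Sec.~\ref{POS}. Section~\ref{VALID} settles the range of validity of the RBM in this limit. One bound on the condensate is deferred to the Appendix.

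\section{Bogoliubov description of a fast BEC collision}
\label{METH}

\subsection{Equations of motion}

A condensate of $N$ atoms, with mass $m$ and scattering length $a$, starts in the ground state $\phi_0$ of a spherical harmonic trap. At $t=0$ it is released and split, so that $\phi\propto\phi_0(e^{ik_0z}+e^{-ik_0z})$. With $g=4\pi\hbar^2a/m$, the Gross-Pitaevskii (GP) and Bogoliubov equations are
\begin{align}
i\hbar\partial_t\phi&=\Big(-\frac{\hbar^2\nabla^2}{2m}+g|\phi|^2\Big)\phi,\\
i\hbar\partial_t\op\delta&=\Big(-\frac{\hbar^2\nabla^2}{2m}+2g|\phi|^2\Big)\op\delta+g\phi^2\op\delta^\dagger .
\end{align}
The field $\op\delta$ starts in the vacuum. We study its momentum density $\nnc(\bo k)=\langle\op\delta^\dagger(\bo k)\op\delta(\bo k)\rangle$.

\subsection{Dimensionless parameters}

Let $\sigma$ be the Thomas-Fermi (TF) radius. As in Ref.~\cite{Deuar11} we set $\alpha=aN/\sigma$ and $\beta=k_0\sigma$. From now on lengths are in units of $\sigma$, the time is $s=\hbar k_0t/m\sigma$, and $\phi=(N/\sigma^3)^{1/2}\psi$. The equations then contain only
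\begin{equation}
h=1/\beta,\qquad \lambda=4\pi\alpha/\beta ,
\end{equation}
and the kinetic operator is $H_0=-h\nabla^2/2$. We write $\psi=\psi_++\psi_-$, with $\psi_\pm(\bo x,0)=f_h(\bo x)e^{\pm iz/h}$.

For the trapped ground state and $\alpha\to\infty$, the envelope $f_h$ tends to $f=\sqrt\rho$, where
\begin{equation}\label{TF}
\rho=\rho_0\,(1-r^2)_+,\qquad \rho_0=15/16\pi .
\end{equation}
We also allow a fixed smooth envelope $f_h=f\ge0$ supported in $r\le1$, with $\rho=f^2$ and $\rho_0=\max\rho$. In Sec.~\ref{RES} such an envelope is taken to be spherical, with $\rho'(r)<0$ for $0<r<1$.

\subsection{Complete and reduced models}

The wave packets either obey the GP equation, split as
\begin{equation}\label{GPs}
i\partial_s\psi_\pm=H_0\psi_\pm+\lambda\big(|\psi_\pm|^2+2|\psi_\mp|^2+\psi_\mp^*\psi_\pm\big)\psi_\pm ,
\end{equation}
or move rigidly, $\psi_\pm=f_h(\bo x\mp s\ez)e^{i(\pm z-s/2)/h}$. We label these cases $c=1$ and $c=0$. The scattered atoms obey
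\begin{equation}\label{Bog}
i\partial_s\op\delta=(H_0+W)\op\delta+P\op\delta^\dagger .
\end{equation}
The full equation ($w=1$) has $W=2\lambda|\psi|^2$ and $P=\lambda\psi^2$. Pure pair production ($w=0$) has $W=0$ and $P=2\lambda\psi_+\psi_-$. The models of Ref.~\cite{Deuar11} are
\begin{description}
\item[A] $c=1$, $w=1$ (the complete model),
\item[B] $c=0$, $w=1$,
\item[C] $c=0$, $w=0$ (the RBM),
\item[D] $c=1$, $w=0$.
\end{description}

\subsection{Solution along rays}
\label{RAYS}

We write a halo momentum as $\bo k=(\beta+q)\bo n$, where the unit vector $\bo n$ makes an angle $\theta$ with the $z$ axis. The density is evaluated at a time $s=T$. Define
\begin{gather}
f_\pm=f(\bo x\mp s\ez),\qquad \rho_\pm=f_\pm^2,\nonumber\\
\varrho=\rho_++\rho_-,\qquad F=f_+f_-,\nonumber\\
\Theta_\pm=s\rho_\pm+\int_{-s}^{s}\rho(\bo x+\tau\ez)\,d\tau,\label{Theta}\\
\Phi_{\bo n}=2\int_s^T\varrho\big(\bo x+(\tau-s)\bo n,\tau\big)\,d\tau .\label{Phi}
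\end{gather}
Here $\lambda\Theta_\pm$ are the mean-field phases of the wave packets, and $\lambda\Phi_{\bo n}$ is the phase that a scattered atom collects on its way out. With $\Theta=\Theta_++\Theta_-$, they combine into the pair source
\begin{equation}\label{K}
K=\lambda Fe^{-i\lambda\chi},\qquad \chi=c\,\Theta+w(\Phi_{\bo n}+\Phi_{-\bo n}).
\end{equation}

We regard $K$ as a function of $\xi=\bo n\cdot\bo x-s$ and $\zeta=\bo n\cdot\bo x+s$, at fixed transverse position $\bo y\perp\bo n$. For $\xi\le\zeta$ let
\begin{equation}\label{G}
G(\xi,\zeta)=\sum_{j=0}^\infty\int K^*(\xi,\zeta_0)\prod_{l=1}^jK(\xi_l,\zeta_{l-1})K^*(\xi_l,\zeta_l).
\end{equation}
The $j$th integral runs over $\xi<\xi_1<\dots<\xi_j<\zeta$ and $\zeta_0>\dots>\zeta_{j-1}>\zeta_j=\zeta$. The term $j=0$ is $K^*(\xi,\zeta)$ and describes spontaneous scattering; the others describe Bose enhancement. We set $G=0$ for $\xi>\zeta$, and
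\begin{equation}\label{nu}
\nu(q,\theta)=\frac1{(2\pi)^3}\int d^2\bo y\,d\zeta\,\Big|\int G(\xi,\zeta)e^{iq\xi}d\xi\Big|^2 .
\end{equation}

The source vanishes unless $|\bo x|^2+s^2\le1$, so $|\xi|,|\zeta|\le\sqrt2$ on its support. The $j$th term of (\ref{G}) is therefore bounded by
\begin{equation}\label{bound}
\lambda\rho_0\,(2\lambda^2\rho_0^2)^j/(j!)^2 ,
\end{equation}
and the series converges for every $\lambda$.

Put $S=\sin(\theta/2)$ and $S'=\cos(\theta/2)$. A scattered atom moves relative to the two clouds with speeds $2S$ and $2S'$. Once $T\ge1+1/\min(S,S')$ it has left both, and $\nu$ no longer depends on $T$. We always take $T$ this large.

\begin{theorem}\label{T1}
Fix $\Lambda,Q>0$, $0<\vartheta\le\pi/2$ and $T\ge1+1/\sin(\vartheta/2)$. In each of the four models,
\begin{equation}
\big|\nnc\big((\beta+q)\bo n,T\big)-\nu(q,\theta)\big|\le\lambda^2\epsilon
\end{equation}
for all $\lambda\le\Lambda$, $|q|\le Q$ and $\vartheta\le\theta\le\pi-\vartheta$. For the trapped ground state, $\epsilon\to0$ as $\alpha\to\infty$. For a fixed smooth envelope, $\epsilon=O(1/\beta)$.
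\end{theorem}

The proof has four steps. It combines multiphase geometric optics \cite{Carles10} with eikonal Bogoliubov modes \cite{Zambelli00,Zin18}. The coupled-wave equations that it leads to are of the type known from parametric amplification \cite{Bobroff67}.

\emph{Step 1: one mode at a time.} Let $(u,v)$ solve
\begin{equation}\label{BdG}
\begin{aligned}
i\partial_su&=(H_0+W)u+Pv,\\
-i\partial_sv&=(H_0+W)v+P^*u
\end{aligned}
\end{equation}
backward in time, starting from $u=u_{\bo k}\equiv e^{i\bo k\cdot\bo x-ihk^2s/2}$ and $v=0$ at $s=T$. Both $u-u_{\bo k}$ and $v$ are square integrable. By (\ref{Bog}), the operator $\int(u^*\op\delta-v^*\op\delta^\dagger)\,d^3\bo x$ is conserved. Equating its values at $s=T$ and $s=0$ gives
\begin{equation}\label{nv}
\nnc(\bo k,T)=(2\pi)^{-3}\|v(\cdot,0)\|_2^2 .
\end{equation}

\emph{Step 2: the condensate.} The Appendix shows that $|\psi_\pm|\le C$ on $[0,T]$. Choose a smooth $\tilde f$ supported in the unit ball, with $0\le\tilde f\le\sqrt{\rho_0}$, and put $d=\|f_h-\tilde f\|_2$. In Steps 2--4 all profiles and phases are built from $\tilde f$. Constants $C$ do not depend on $\tilde f$, while constants $\wt C$ may. Neither depends on $h$ or $\lambda\le\Lambda$.

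The envelopes $a_\pm=f_\pm e^{-ic\lambda\Theta_\pm}$ satisfy
\begin{equation*}
i(\partial_s\pm\partial_z)a_\pm=c\lambda(\rho_\pm+2\rho_\mp)a_\pm .
\end{equation*}
For $c=1$, insert into (\ref{GPs}) the functions
\begin{equation}\label{app}
a_\pm e^{i(\pm z-s/2)/h}-\frac{\lambda h}4a_\mp^*a_\pm^2e^{i(\pm3z-s/2)/h}.
\end{equation}
All terms of order $h^{-1}$ and $h^0$ cancel, leaving a residual of $L^2$ norm at most $\wt Ch$. The nonlinearity is Lipschitz on bounded sets, so Gronwall's inequality gives
\begin{equation}\label{pump}
\|\psi_\pm-a_\pm e^{i(\pm z-s/2)/h}\|_2\le Cd+\wt Ch .
\end{equation}
For $c=0$ this is immediate. Replacing $\psi_\pm$ by these leading terms thus changes $W$ and $P$ by at most $\lambda(Cd+\wt Ch)$ in $L^2$.

\emph{Step 3: the ray equations.} Let $U$ and $V$ solve
\begin{equation}\label{ray}
\begin{aligned}
i(\partial_s+\bo n\cdot\nabla)U&=2w\lambda\varrho\,U+2\lambda a_+a_-V,\\
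-i(\partial_s-\bo n\cdot\nabla)V&=2w\lambda\varrho\,V+2\lambda a_+^*a_-^*U,
\end{aligned}
\end{equation}
with $U=e^{iq\xi}$ and $V=0$ at $s=T$. Integration along the rays gives $|U|+|V|\le C$. The coefficients are smooth and compactly supported. Hence so are $U-e^{iq\xi}$ and $V$, and these two functions and their derivatives are $O(\lambda)$. As an approximate solution of (\ref{BdG}) take
\begin{align*}
u&\approx u_{\bo k}+(U-e^{iq\xi})e^{i(\bo n\cdot\bo x-s/2)/h},\\
v&\approx Ve^{i(\bo n\cdot\bo x+s/2)/h}.
\end{align*}

Equations (\ref{ray}) cancel the resonant terms. For $w=1$, terms of order $h^0$ remain on the right-hand sides of (\ref{BdG}). They come from the interference fringes in $W$ and from $\psi_\pm^2$ in $P$. Each is a smooth, compactly supported amplitude of order $\lambda$ times $e^{i(\bo p\cdot\bo x-s/2)/h}$ in the first equation, or times $e^{i(\bo p\cdot\bo x+s/2)/h}$ in the second, with $\bo p=\bo n\pm2\ez$. Its detuning is
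\begin{equation*}
\frac{p^2-1}{2h}=\frac{2(1\pm\cos\theta)}h\ge\frac{2(1-\cos\vartheta)}h .
\end{equation*}
We cancel each such term by adding to $u$ or $v$ the term itself, divided by minus its detuning. These corrections are at most $\wt C\lambda h$ in $L^2$ and $L^\infty$.

The residual in (\ref{BdG}), including the error from Step~2, is now at most $\lambda(Cd+\wt Ch)$ in $L^2$. The error at $s=T$ is at most $\wt C\lambda h$. Since $H_0+W$ is self-adjoint and $|P|\le C$, Gronwall's inequality and (\ref{nv}) give
\begin{equation}\label{err}
\big|\nnc^{1/2}-(2\pi)^{-3/2}\|V(\cdot,0)\|_2\big|\le\lambda(Cd+\wt Ch).
\end{equation}

\emph{Step 4: iteration.} Note that
\begin{equation}\label{dPhi}
(\partial_s\pm\bo n\cdot\nabla)\Phi_{\pm\bo n}=-2\varrho .
\end{equation}
The substitution $U=e^{iw\lambda\Phi_{\bo n}}U'$, $V=e^{-iw\lambda\Phi_{-\bo n}}V'$ therefore turns (\ref{ray}) into
\begin{align*}
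U'(\xi,\zeta)&=e^{iq\xi}+i\int_\zeta^\infty(KV')(\xi,\zeta')\,d\zeta',\\
V'(\xi,\zeta)&=-i\int_{-\infty}^\xi(K^*U')(\xi',\zeta)\,d\xi' .
\end{align*}
Iterating gives $V'=-i\int Ge^{iq\xi}d\xi$ at $s=0$. The second term in (\ref{err}) is thus $\nu^{1/2}$ for the envelope $\tilde f$, and it is $O(\lambda)$.

For a smooth $f$ we take $\tilde f=f$ and $d=0$. For the ground state we first let $\alpha\to\infty$, so that $h\to0$ and $d\to\|f-\tilde f\|_2$. We then let $\tilde f\to f$ uniformly. In this limit $K/\lambda$ converges uniformly, and by (\ref{bound}) so does $\nu^{1/2}/\lambda$. This proves Theorem~\ref{T1}.

\section{Results}
\label{RES}

We use the Fourier transform of the radial profile,
\begin{align}
\Gamma(\tau)&=\int\nu e^{-iq\tau}dq\nonumber\\
&=\frac1{(2\pi)^2}\int d^2\bo y\,d\zeta\,d\xi\;G(\xi+\tau,\zeta)G^*(\xi,\zeta).\label{Gamma}
\end{align}
The limiting halo holds $\beta^2\Gamma(0)$ atoms per unit solid angle. For $\lambda>0$ this is positive, because $G$ is continuous on $\xi\le\zeta$ and $|G(\zeta,\zeta)|=\lambda\rho(\bo y+\zeta\bo n)$. We also need the column density ahead of a point in the direction of a unit vector $\bo l$,
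\begin{equation}
L_{\bo l}(\bo x)=\int_0^\infty\rho(\bo x+\tau\bo l)\,d\tau .
\end{equation}

\subsection{Shape of the halo near the condensates}
\label{SHAPE}

In Ref.~\cite{Deuar11} the weakening of the halo appeared in models A and B only. The limiting density has the same property, at any strength of Bose enhancement.

\begin{theorem}\label{T2}
Fix $\lambda>0$ and let $\theta\to0$. In models A and B, $\Gamma(0)$ tends to a positive limit, the distribution of $q\sin(\theta/2)$ tends to a continuous distribution, and $\max_q\nu\to0$. In models C and D, $\nu$ tends to a nonzero profile.
\end{theorem}

The same holds for $\theta\to\pi$ by reflection. For $w=0$ the claim is immediate, since $K$ is continuous at $\theta=0$.

For $w=1$, take $\bo n$ in the $xz$ plane. Let $\varphi(\xi)$ be the value of $\Phi_{\bo n}$ at $s=0$ on the ray labelled by $\xi$, and let $\varphi'(\zeta)$ be the same for $\Phi_{-\bo n}$. Write
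\begin{equation*}
K=K_\circ e^{-i\lambda[\varphi(\xi)+\varphi'(\zeta)]}.
\end{equation*}
The phase of $K_\circ$ contains only integrals of $\varrho$ over times between $0$ and $s\le1$, so $K_\circ$ converges uniformly as $\theta\to0$. In the series (\ref{G}) the intermediate phases cancel, and
\begin{equation*}
G=G_\circ e^{i\lambda[\varphi(\xi)+\varphi'(\zeta)]},
\end{equation*}
where $G_\circ$ is built from $K_\circ$. Hence $\Gamma(0)$ converges. Its limit is positive by the remark after (\ref{Gamma}).

Let $\bo l_\pm$ be the unit vectors along $\bo n\mp\ez$. At the point $\bo x=\bo y+\xi\bo n$, Eq.~(\ref{Phi}) gives
\begin{equation*}
\varphi=L_{\bo l_+}(\bo x)/S+L_{\bo l_-}(\bo x)/S' .
\end{equation*}
As $\theta\to0$ we have $\bo l_+\to\bo e_x$. Since $\nabla\rho$ is bounded, and continuous off the unit sphere,
\begin{equation*}
\varphi(\xi+\tau S)-\varphi(\xi)\to\tau\,\partial_zL_{\bo e_x}(\bo x).
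\end{equation*}
Dominated convergence then yields
\begin{equation}\label{polar}
\Gamma(\tau S)\to\frac1{(2\pi)^2}\int d^2\bo y\,d\zeta\,d\xi\,|G_\circ|^2e^{i\lambda\tau\partial_zL_{\bo e_x}},
\end{equation}
with the right-hand side taken at $\theta=0$. By L\'evy's continuity theorem, $qS$ is distributed in the limit as $p(\bo x)=-\lambda\partial_zL_{\bo e_x}(\bo x)$ with weight $|G_\circ|^2$.

At $\theta=0$ every term of $G_\circ$ contains the factor $f(\bo x)$, so the weight lies inside the unit ball. There $\partial_xp=\lambda\partial_z\rho$, which is nonzero for $z\ne0$. Every level set of $p$ thus has zero weight, and the limiting distribution is continuous.

It follows that the integral of $\nu$ over a unit interval of $q$ tends to zero, uniformly in the position of the interval. By (\ref{nu}) and (\ref{bound}), $\partial_q\nu$ is bounded uniformly in $\theta$. Hence $\max_q\nu\to0$, which proves Theorem~\ref{T2}.

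The mechanism is simple. An atom emitted at a small angle travels with one of the clouds for a time of order $1/\theta$ and is pushed by its mean field throughout. The atoms are spread over a radial width of order $1/\theta$, while their number per solid angle stays finite.

\subsection{Position of the halo}
\label{POS}

Because the collision starts suddenly, $G$ jumps at $\xi=\zeta$ and $\nu$ has slowly decaying wings. We therefore define the mean radius with a symmetric window,
\begin{equation}
\bar q=\lim_{Q\to\infty}\frac{\int_{-Q}^Qq\,\nu\,dq}{\int_{-Q}^Q\nu\,dq}.
\end{equation}
By Theorem~\ref{T1}, this is the mean of $\nnc$ at fixed $\lambda$ when $\beta\to\infty$ is taken before $Q\to\infty$. For $\bar k=\beta+\bar q$, the relative shift $(\bar k/k_0)^2-1$ is $2\bar q/\beta$ to leading order. Angle brackets will denote an average over $\bo x$ and $s>0$, weighted by the collision rate $\rho_+\rho_-$.

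\begin{theorem}\label{T3}
For $0<\theta<\pi$ and every $\lambda>0$,
\begin{equation}\label{qbar}
\bar q=-\frac{{\rm Im}\int_{\xi<\zeta}G^*\partial_\xi G\;d^2\bo y\,d\zeta\,d\xi}{\int|G|^2\,d^2\bo y\,d\zeta\,d\xi}.
\end{equation}
This extends to an odd analytic function of real $\lambda$, with $\bar q=\lambda\kappa(\theta)+O(\lambda^3)$ and
\begin{equation}\label{kappa}
\kappa=\frac{11}8\,c\,\langle\varrho\rangle-w\Big[\frac{J(S)}S+\frac{J(S')}{S'}\Big].
\end{equation}
Here
\begin{equation}\label{J}
J(S)=\frac{\int\rho\,L_{\ez}\,\partial_zL_{\bo l}\;d^3\bo x}{\int\rho\,L_{\ez}\,d^3\bo x},\qquad \bo l\cdot\ez=-S .
\end{equation}
For Thomas-Fermi clouds,
\begin{equation}\label{main}
\frac\kappa{\rho_0}=\frac{44c}{25}-\frac w{50}\bigg[58+\sqrt{1+\sin\theta}\,\Big(\frac{34}{\sin\theta}-17+\frac{\sin\theta}2\Big)\bigg].
\end{equation}
\end{theorem}

\emph{Existence of the mean.} The phase $\chi$ is Lipschitz. The envelope $f$ is H\"older continuous with exponent $1/2$, and along any line it is absolutely continuous and unimodal. Hence on $\xi\le\zeta$ the source $K$ is H\"older continuous in $\xi$, and $\int|\partial_\xi K|\,d\xi$ is uniformly bounded. The same is true of $G$, because $\xi$ enters (\ref{G}) only through the first factor and one limit of integration.

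For $\tau>0$, and suppressing the argument $\zeta$,
\begin{multline*}
(2\pi)^2\Gamma'(\tau)=\int d^2\bo y\,d\zeta\,\Big[\int_{-\infty}^\zeta\partial_\xi G(\xi)\,G^*(\xi-\tau)\,d\xi\\
-G(\zeta)G^*(\zeta-\tau)\Big].
\end{multline*}
This is H\"older continuous up to $\tau=0$, where the last term is real. Since ${\rm Im}\,\Gamma$ is odd, ${\rm Im}\,\Gamma'$ is even and H\"older continuous at the origin. Dini's test for Fourier inversion gives $\int_{-Q}^Qq\nu\,dq\to-{\rm Im}\,\Gamma'(0)$, which is (\ref{qbar}).

If $K^*$ is read as $\lambda Fe^{i\lambda\chi}$, these bounds hold locally uniformly for complex $\lambda$. Since $\Gamma(0)/\lambda^2>0$ for real $\lambda$, the ratio (\ref{qbar}) is analytic there. Under $\lambda\to-\lambda$ we have $G\to-G^*$, so $\bar q$ is odd.

\emph{The linear coefficient.} The terms $j\ge1$ change the numerator and denominator of (\ref{qbar}) by $O(\lambda^4)$, and oddness excludes a $\lambda^2$ term in $\bar q$. With $G=K^*$ we find
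\begin{equation*}
\kappa=-\langle\partial_\xi\chi\rangle=\tfrac12\langle(\partial_s-\bo n\cdot\nabla)\chi\rangle .
\end{equation*}
Both $\Theta$ and the weight are even in $\bo x$, so $\langle\nabla\Theta\rangle=0$. Using (\ref{Theta}) and (\ref{dPhi}),
\begin{equation}\label{split}
\kappa=\tfrac c2\langle3\varrho+s\,\partial_s\varrho\rangle+w\langle\partial_s\Phi_{\bo n}\rangle .
\end{equation}

Since $\partial_s\rho_\pm=\mp\partial_z\rho_\pm$, an integration by parts in $z$ gives
\begin{equation*}
\frac d{ds}\int\rho_\pm^2\rho_\mp\,d^3\bo x=4\int\rho_+\rho_-\,\partial_s\rho_\pm\,d^3\bo x .
\end{equation*}
Multiplying by $s$ and integrating over time, we get $\langle s\,\partial_s\varrho\rangle=-\langle\varrho\rangle/4$. This gives the first term of (\ref{kappa}). The plane-wave factor $3/2$ is thus replaced by $11/8$, whatever the profile.

For the second term, $\partial_s\Phi_{\bo n}=2\int_0^\infty(\partial_s\varrho)(\bo x+\tau\bo n,s+\tau)\,d\tau$. In the frame $\bo X=\bo x-s\ez$, the part due to $\rho_+$ is $-\partial_zL_{\bo l_+}(\bo X)/S$, and $\bo l_+\cdot\ez=-S$. Integrating the weight over $s$ at fixed $\bo X$ gives $\rho L_{\ez}/2$. This part therefore contributes $-J(S)/S$. The part due to $\rho_-$ follows from $\theta\to\pi-\theta$, and (\ref{kappa}) is proved.

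\emph{Thomas-Fermi clouds.} Set $\rho_0=1$. For an axis $\bo l$, let $z_{\bo l}=\bo l\cdot\bo x$, let $b$ be the distance from the axis, and put $\ell=\sqrt{1-b^2}$. Inside the cloud, $L_{\bo l}$ splits into parts even and odd in $\bo x$:
\begin{equation*}
L_{\bo l}=E_{\bo l}+O_{\bo l},\quad E_{\bo l}=\tfrac23\ell^3,\quad O_{\bo l}=-z_{\bo l}\rho-\tfrac23z_{\bo l}^3 .
\end{equation*}
Along a chord, the integrals of $\rho$, $\rho^2$ and $\rho z_{\bo l}^2$ are $4\ell^3/3$, $16\ell^5/15$ and $4\ell^5/15$. Across the disk, $\int\ell^j\,d^2b=2\pi/(j+2)$. These give
\begin{equation*}
\int\rho L_{\ez}=\frac{50\pi}{225},\qquad\int\rho^2L_{\ez}=\frac{32\pi}{225},
\end{equation*}
so $\langle\varrho\rangle=2\langle\rho_+\rangle=32/25$.

By parity, only the products $E_{\ez}\partial_zO_{\bo l}$ and $O_{\ez}\partial_zE_{\bo l}$ contribute to (\ref{J}). Put $\gamma=\bo l\cdot\ez$. Averaged over rotations about $\ez$, the factor $\partial_zO_{\bo l}=-\gamma\rho+2zz_{\bo l}-2\gamma z_{\bo l}^2$ becomes $-\gamma\rho+\gamma(1-\gamma^2)(2z^2-b^2)$. Hence
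\begin{equation*}
\int\rho E_{\ez}\partial_zO_{\bo l}=\frac\pi{225}\big[-32\gamma+6\gamma(1-\gamma^2)\big].
\end{equation*}
For the other product we use cylindrical coordinates about $\bo l$, where $\partial_zE_{\bo l}=-2\ell(z-\gamma z_{\bo l})$. The azimuthal average of $O_{\ez}\partial_zE_{\bo l}$ is
\begin{equation*}
(1-\gamma^2)\,\ell b^2\big[\rho+2\gamma^2z_{\bo l}^2+\tfrac12(1-\gamma^2)b^2\big],
\end{equation*}
and so
\begin{equation*}
\int\rho O_{\ez}\partial_zE_{\bo l}=\frac\pi{225}(1-\gamma^2)\big[12+6\gamma^2+5(1-\gamma^2)\big].
\end{equation*}
Setting $\gamma=-S$ and restoring $\rho_0$,
\begin{equation}\label{JTF}
J(S)=\frac{\rho_0}{50}\big(17+26S-16S^2+6S^3-S^4\big).
\end{equation}
As a check, $\partial_zL_{-\ez}=\rho$ requires $J(1)=\langle\rho_+\rangle=16\rho_0/25$, which (\ref{JTF}) satisfies. Finally, $S+S'=\sqrt{1+\sin\theta}$ and $2SS'=\sin\theta$ turn (\ref{kappa}) into (\ref{main}). This proves Theorem~\ref{T3}.

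In terms of the original parameters,
\begin{equation}\label{shift}
\Big(\frac{\bar k}{k_0}\Big)^2-1\simeq\frac{15}2\,\frac{\kappa(\theta)}{\rho_0}\,\frac\alpha{\beta^2}\qquad(1\ll\alpha\ll\beta).
\end{equation}
This establishes the scaling proposed in Ref.~\cite{Deuar11} and fixes its coefficient. Outside the range $\alpha\ll\beta$, the shift is $1/\beta$ times a function of $\alpha/\beta$, given by (\ref{qbar}).

\begin{table}[b]
\caption{The coefficient $\kappa/\rho_0$ for Thomas-Fermi clouds. The plane-wave values use half the peak density, as in Ref.~\cite{Deuar11}. The last column is the average of (\ref{main}) over directions.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cccc}
Model & Plane waves & Equator & Average\\
\hline
A & $-1/2$ & $(12-7\sqrt2)/20$ & $-119/375$\\
B & $-2$ & $-(116+35\sqrt2)/100$ & $-779/375$\\
C & $0$ & $0$ & $0$\\
D & $3/2$ & $44/25$ & $44/25$
\end{tabular}
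\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the coefficient with the plane-wave estimate. In models B and D the estimate is within about 20\% at the equator. In the complete model the two contributions nearly cancel, and $\kappa\approx+0.105\rho_0$ at the equator instead of $-0.5\rho_0$. Toward the axis $\kappa$ decreases monotonically, changes sign at $\theta\approx62^\circ$, and behaves as $-17\rho_0/(25\theta)$. Even spherical clouds therefore produce a halo whose mean radius is anisotropic.

The maximum of the profile, which is the quantity plotted in Ref.~\cite{Deuar11}, follows the same scaling. From (\ref{nu}),
\begin{equation}\label{nu0}
\frac\nu{\lambda^2}=\int\frac{FF'\cos[q(\xi-\xi')+\lambda(\chi-\chi')]}{(2\pi)^3}+O(\lambda^2).
\end{equation}
Primes denote values at $\xi'$, and the integral runs over $\bo y$, $\zeta$ and $\xi,\xi'<\zeta$. The remainder and each of its $q$ derivatives are $O(\lambda^2)$ uniformly in $q$.

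At $\lambda=0$ the integral has a unique global maximum at $q=0$, with negative curvature, and it vanishes for large $|q|$. The implicit function theorem and the symmetry $(\lambda,q)\to(-\lambda,-q)$ then give a unique maximum for small $\lambda$, at
\begin{equation}\label{qmax}
q_{\max}=-\lambda\,\frac{\int FF'(\xi-\xi')(\chi-\chi')}{\int FF'(\xi-\xi')^2}+O(\lambda^3).
\end{equation}
By Theorem~\ref{T1}, the maximum of $\nnc$ in a fixed window around $q_{\max}$ converges to it.

The profile need not be symmetric, so $q_{\max}$ and $\bar q$ need not agree. Moreover, the profiles shown in Ref.~\cite{Deuar11} have $\lambda\rho_0\approx1.1$ and $3.3$. Equation~(\ref{main}) is therefore not a prediction for those peaks, whose high-velocity limit is described by the full series (\ref{nu}).

\subsection{Range of validity of the RBM}
\label{VALID}

We call the RBM asymptotically correct along a sequence of collisions if
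\begin{equation}\label{crit}
\max|\nnc^{A}-\nnc^{C}|\big/\max\nnc^{C}\to0
\end{equation}
for every window $|q|\le Q$, $\vartheta\le\theta\le\pi-\vartheta$, with $T$ as in Theorem~\ref{T1}.

\begin{theorem}\label{T4}
For the trapped ground state, let $\alpha\to\infty$ with $\alpha/\beta$ bounded. The RBM is asymptotically correct if and only if $\alpha/\beta\to0$. Wherever $\kappa^A(\theta)\ne0$, and in particular at the equator, its relative error in the limiting profile is exactly of first order in $\alpha/\beta$.
\end{theorem}

In the RBM every term of (\ref{G}) is nonnegative. Hence $\nu^C(0,\theta)$ is at least a positive constant times $\lambda^2$, uniformly in $\theta$. Equation~(\ref{nu0}) gives
\begin{gather*}
\nu^A-\nu^C=\lambda^3\nu_1+O(\lambda^4),\\
\nu_1=-\frac1{(2\pi)^3}\int FF'(\chi-\chi')\sin[q(\xi-\xi')].
\end{gather*}
Together with Theorem~\ref{T1}, this proves (\ref{crit}) when $\lambda\to0$.

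Suppose instead that $\lambda\to\lambda_*>0$ along a subsequence. By Theorem~\ref{T2} there is an angle at which $\nu^A(0,\theta)<\nu^C(0,\theta)/2$ for $\lambda=\lambda_*$. Since $\nu$ is continuous in $\lambda$, (\ref{crit}) fails on any window containing that angle.

Finally, the Fourier transform of $\nu_1$ is proportional to $\int F(\xi+\tau)F(\xi)[\chi(\xi+\tau)-\chi(\xi)]$. Its slope at $\tau=0$ is a nonzero multiple of $\kappa^A$, so $\nu_1\not\equiv0$ when $\kappa^A\ne0$. As $\nu_1$ is analytic in $q$, it cannot vanish on an interval. This proves Theorem~\ref{T4}.

The question raised in Ref.~\cite{Deuar11} thus has a two-part answer. The accuracy of the RBM and the onset of Bose enhancement are indeed controlled by the same parameter, $\alpha/\beta$. They enter at different orders, however. Bose enhancement first appears in the term $j=1$ of (\ref{G}), of relative size $(\alpha/\beta)^2$. For weak interaction, the mean-field error of the RBM profile is therefore larger than the enhancement that the model retains.

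\section{Conclusions}

We have solved the complete Bogoliubov equation and its three reductions for fast collisions, at any fixed strength of Bose enhancement. The solution gives the mean halo radius at all angles, in closed form for weak enhancement. It shows that the halo fades near the condensates by radial spreading. It also identifies $\alpha/\beta\to0$ as the exact condition for the RBM among collisions with bounded $\alpha/\beta$.

These results concern the undepleted Bogoliubov equation, at a fixed time after the atoms have left the clouds. The limit $\beta\to\infty$ is taken before $\theta\to0$, so atoms lying on the condensates themselves are not described. For the trapped ground state we have proved convergence, but not its rate.

\appendix
\section{Bound on the condensate amplitude}

Step 2 used a bound on $|\psi_\pm|$ that is uniform in $h$. This needs care, because the TF envelope has an infinite slope at its edge. We call a family of functions \emph{slow} if it is uniformly bounded and $h^{|j|/2}\|\partial^j(\cdot)\|_\infty\to0$ for every derivative of order $|j|\ge1$. A fixed smooth envelope is slow.

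\emph{The ground state is slow.} Write $\phi_0=(15N/8\pi\sigma^3)^{1/2}\eta$. Then
\begin{equation*}
\varepsilon^2\nabla^2\eta=(r^2+\eta^2-\mu)\eta,\qquad\varepsilon^2=1/(15\alpha).
\end{equation*}
The ground state is positive, radial and nonincreasing, and $\eta^2\to(1-r^2)_+$ in $L^2$ as $\alpha\to\infty$ \cite{Lieb00}. Testing the equation against a smooth function supported in the unit ball gives $\mu\to1$. The maximum principle gives $\eta^2\le\mu$, and also $\eta\le\sqrt\mu\,e^{-(r-2)/\varepsilon}$ for $r\ge2$.

Monotonicity and these bounds make the convergence of $\eta$ uniform, and it also holds in $L^2$; see \cite{Gallo11} for finer results. The overlap of the two wave packets tends to zero by the Riemann-Lebesgue lemma, so $f_h=\sqrt{\rho_0}\,[1+o(1)]\,\eta$. Thus $f_h\to f$ in both norms.

Interior elliptic estimates on balls of radius $\varepsilon$ give $\varepsilon^{|j|}\|\partial^j\eta\|_\infty\le C_j$. The oscillation of $\eta$ on such balls tends to zero uniformly, because the limit is uniformly continuous. Interpolating between these two facts gives $\varepsilon^{|j|}\|\partial^j\eta\|_\infty\to0$ for $|j|\ge1$. Since $h=15(\alpha/\beta)\varepsilon^2\le C\varepsilon^2$, the family $f_h$ is slow.

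\emph{Slow data stay bounded.} Only $c=1$ needs an argument. Let $\|\cdot\|_X$ be the norm of the modulation space $M^{\infty,1}$ in the variable $\bo x/\sqrt h$:
\begin{equation*}
\|u\|_X=\int d^3\bo p\,\sup_{\bo x'}\Big|\int u(\sqrt h\,\bo x)\,e^{-|\bo x-\bo x'|^2-i\bo p\cdot\bo x}d^3\bo x\Big| .
\end{equation*}
It is unchanged by complex conjugation and by multiplication with a plane wave. It has the following standard properties \cite{Grochenig01,Benyi07}, with constants independent of $h$:
\begin{gather*}
\|u\|_\infty\le C\|u\|_X\le C'\sum_{|j|\le4}h^{|j|/2}\|\partial^ju\|_\infty,\\
\|uv\|_X\le C\|u\|_X\|v\|_X,\\
\|e^{-isH_0}u\|_X\le C\|u\|_X\quad(|s|\le T).
\end{gather*}
In particular, (\ref{GPs}) has a solution in $X\cap L^2$ for as long as its $X$ norm stays finite.

Now build the functions (\ref{app}) from $f_h$ itself. The envelopes $a_\pm$ are slow in $\bo x$ and $s$, since they are formed from $f_h$ by translations, products, integrals over bounded intervals and exponentials. The functions (\ref{app}) are therefore bounded in $X$.

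Up to plane-wave factors, their residual in (\ref{GPs}) consists of three kinds of terms: $h\nabla^2a_\pm$; the derivatives $h\partial$ and $h^2\nabla^2$ of $a_\mp^*a_\pm^2$; and bounded products carrying at least one factor $h$. All tend to zero in $X$, as does the initial error.

Let $\mathcal E(s)$ be the $X$ distance between the exact solution and (\ref{app}). While $\mathcal E\le1$, Duhamel's formula gives
\begin{equation*}
\mathcal E(s)\le o(1)+C\int_0^s\mathcal E(\tau)\,d\tau .
\end{equation*}
By Gronwall's inequality, $\mathcal E\to0$ uniformly on $[0,T]$. Hence $|\psi_\pm|\le C$ there.

\end{document}
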